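# Resonant chains and Lyapunov instability of high-frequency oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a large-amplitude WKB solution of a semilinear symmetric hyperbolic system to be Lyapunov unstable on the time scale $\sqrt\varepsilon|\ln\varepsilon|$, where $\varepsilon$ is the wavelength. The condition is the positivity of an index $\gamma$, defined by $\varepsilon$-independent block-tridiagonal matrices. Let $a$ be the initial envelope. Perturbations of size $\varepsilon^K$ stay small up to time $T\sqrt\varepsilon|\ln\varepsilon|$ if $\gamma|a|_{L^\infty}T<K$. Past this threshold, some of them reach size one in every $L^q$ norm on a fixed ball.

This strengthens a theorem of Lu and Texier, whose lower bound for the deviation vanishes with $\varepsilon$. It also removes their hypotheses on the spectral decomposition and on the resonances. We further extend their stability theorem to interaction coefficients of any rank and to larger perturbations.

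## 1. Introduction

This paper is concerned with the systems
$$\partial_tu+\frac1\varepsilon A_0u+\sum_{1\le j\le d}A_j\partial_{x_j}u=\frac1{\sqrt\varepsilon}B(u,u),\qquad u(t,x)\in\mathbb R^N,\quad x\in\mathbb R^d,\tag{1.1}$$
as $\varepsilon\to0$. The real matrices $A_j$ are symmetric, $A_0$ is real and skew-symmetric, and $B$ is real and bilinear. Given an approximate solution $u_a$ of amplitude one and wavelength $\varepsilon$, with initial envelope $a$, we prescribe
$$u(0)=u_a(0)+\varepsilon^K\phi.\tag{1.2}$$
The source term can amplify $u-u_a$ at most like $e^{Ct/\sqrt\varepsilon}$, so the first relevant time scale is $\sqrt\varepsilon|\ln\varepsilon|$.

*We determine whether the perturbation can become as large as $u_a$ on this time scale, and if so, when and where.*

### 1.1. Background

Joly, Métivier and Rauch [JMR] showed that large oscillations can be stable when the nonlinearity is *transparent*, meaning that the interaction coefficients are controlled by the resonant phases.

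Lu and Texier [LT] treated non-transparent systems (1.1) under four structural hypotheses:

- the symbol has a smooth spectral decomposition;
- the resonant set is bounded;
- the interaction coefficients have rank at most one;
- non-transparent resonances do not overlap.

Their index $\mathbf\Gamma$ is built from traces of products of interaction coefficients. For $\mathbf\Gamma<0$ they obtain stability over times $O(1)$ when $K\ge(d+1)/2$. For $\mathbf\Gamma>0$ they obtain a deviation exceeding $\varepsilon^{K'}$ for all $K'>K_0$, where in general $K_0=d/2$ for large $K$. They point out that this is weaker than Lyapunov instability. Arbitrary $K'>0$ is reached in [LT, §2.3.4], but only as one branch of a trichotomy whose other branches are loss of existence and unboundedness. Higher rank, overlapping resonances and larger perturbations are among the open problems of [LT, §1.8].

Pan [P] extended the trichotomy to certain overlaps of two or three resonances in which some coefficients remain transparent. Lu [L] exhibited a slower instability, caused by higher harmonics, in an example with $\mathbf\Gamma=0$. Dumas, Lu and Texier [DLT] studied the Euler–Maxwell system in a more singular scaling. To our knowledge, neither an order-one deviation nor a criterion free of structural hypotheses was available for (1.1).

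### 1.2. A criterion for Lyapunov instability

Linearization about a wave with phase $(\omega,k)$ couples a space-time frequency $(\sigma,\xi)$ to all its translates $(\sigma+p\omega,\xi+pk)$, $p\in\mathbb Z$. We keep this whole lattice and compactify the resulting family of operators by means of resolvents. We call the limit points *resonant chains*. The index $\gamma$ is their largest growth rate.

The proof has three ingredients. Compactness bounds the linear flow at any rate above $\gamma$ in the Wiener algebra, where products cost no power of $\varepsilon$. Semialgebraic geometry shows that each chain is approached at a polynomial rate, which is enough for logarithmic times. Finally, the growing wave is prescribed at the *final* time, separately in many small balls, so that it reaches size one in all of them simultaneously.

### 1.3. Overview of the results

- Theorem 2.3 is the criterion. It gives an order-one deviation and the exact threshold time, with none of the four hypotheses above.
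- Theorem 2.4 computes $\gamma$ for non-overlapping resonances of any rank. In rank one it recovers the growth coefficient of [LT].
- Theorem 2.6 gives stability over times $O(1)$ under a symmetrizability condition. For modulated plane-wave perturbations, the threshold $(d+1)/2$ drops to $(d+2)/4$.

Section 5 shows that the trace criterion can fail when resonances overlap.

### 1.4. On related results and methods

Order-one failure of an envelope approximation, due to unstable resonances, was proved for spatially periodic water waves in [SSZ]. Nonlinear modulational instability of fixed periodic waves is proved in [JLL].

Several of our tools are borrowed. The final bootstrap follows Guo and Strauss [GS] and Grenier [G]. Testing invertibility by bounded solutions of limit equations is the Favard argument of limit operator theory [CL], and the exponential weights are those of Combes and Thomas [CT]. Chains are analogous to Hörmander's localizations at infinity [H, Ch. 10]. The Wiener algebra is already used in [LT], with a non-optimal growth rate. Section 4.2 combines the normal forms of [JMR] and the symmetrizer idea of [LT] with a rescaled modulation space [F].

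### 1.5. Open problems

When $\gamma=0$, instabilities on longer time scales are not excluded. Theorem 2.6 is only a sufficient condition for stability over times $O(1)$. We also do not know whether $(d+2)/4$ is optimal for modulated plane waves.

## 2. Assumptions and results

We write $A(\xi)=\sum\xi_jA_j$, $D=-i\partial_x$, and
$$H(\xi)=A(\xi)-iA_0,\qquad B(u)v=B(u,v)+B(v,u),\qquad\delta=\sqrt\varepsilon.$$
The matrix $H(\xi)$ is Hermitian. Vectors carry the Hermitian norm and matrices the operator norm. Balls are denoted $\mathcal B(x,r)$. With $f(x)=\int e^{ix\cdot\zeta}\hat f(\zeta)d\zeta$, let
$$\|f\|_W=|\hat f|_{L^1},\qquad\|f\|_{\varepsilon,s}=|\langle\varepsilon D\rangle^sf|_{L^2}.$$
The Wiener norm $\|\cdot\|_W$ is submultiplicative and dominates the sup norm. It is invariant under translations, dilations and multiplication by plane waves.

**Assumption 2.1 (WKB solution).** For some $T_a>0$, $K_a\ge0$, $s_a>d/2$, $\vec e\in\mathbb C^N$ and $(\omega,k)\ne(0,0)$, the real function
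$$u_a=2\,\mathrm{Re}\big(g(t,x)e^{i\theta}\vec e\,\big)+\sqrt\varepsilon\,v_a,\qquad\theta=(k\cdot x-\omega t)/\varepsilon,$$
solves (1.1) on $[0,T_a]$ with an additional source $\varepsilon^{K_a}r_a$. Here $g\in C^1([0,T_a],H^{s_a})$ is independent of $\varepsilon$, and $a:=g(0)\not\equiv0$. The functions $v_a,r_a\in C^0([0,T_a],H^{s_a})$ are bounded in $W$, uniformly in $(\varepsilon,t)$.

Solutions of (1.1) are understood in $C^0H^{s_a}$. They are unique, and they persist as long as they remain bounded.

Let $B_+=B(\vec e\,)$ and $B_-=\overline{B_+}$. For a sequence $w=(w_p)_{p\in\mathbb Z}$ in $\mathbb C^N$, set
$$(\mathbb Bw)_p=B_+w_{p-1}+B_-w_{p+1}.$$
For $h>0$ and $(\sigma,\xi)\in\mathbb R^{1+d}$, set
$$R_p(h,\sigma,\xi)=\Big(1+\frac ih\big(H(\xi+pk)-\sigma-p\omega\big)\Big)^{-1}.$$
These matrices lie in the compact set $\mathcal K=\{(1+U)/2:\ U\text{ unitary}\}$. By the spectral theorem, each element of $\mathcal K$ can be written uniquely as $\Pi(1+i\Delta)^{-1}\Pi$, with $\Pi$ an orthogonal projector and $\Delta$ Hermitian on $\operatorname{ran}\Pi$.

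**Definition 2.2 (Chains and index).** A *resonant chain* is a sequence $R=(R_p)_{p\in\mathbb Z}$ such that, for some $h_n\to0$ and some $(\sigma_n,\xi_n)$,
$$R_p=\lim_nR_p(h_n,\sigma_n,\xi_n)\quad\text{for every }p.$$
It has *finite frequency* if $(\xi_n)$ can be chosen bounded.

Write $R_p=\Pi_p(1+i\Delta_p)^{-1}\Pi_p$. A number $\lambda\in\mathbb C$ is an *exponent* of $R$ if there is a bounded sequence $w\ne0$ with
$$w_p=\Pi_pw_p,\qquad(\lambda+i\Delta_p)w_p=\Pi_p(\mathbb Bw)_p,\qquad p\in\mathbb Z.\tag{2.1}$$
The *index* is
$$\gamma=\sup\big(\{0\}\cup\{\mathrm{Re}\,\lambda:\ \lambda\text{ is an exponent of some chain}\}\big).$$

The index depends only on the matrices $A_j$ and on $B,\omega,k,\vec e$. The basic chains are obtained by fixing $\sigma,\xi,\zeta$ and letting $h\to0$ in $R(h,\sigma,\xi+h\zeta)$. The limit is given by
$$\Pi_p=\text{projector onto }\ker\big(H(\xi+pk)-\sigma-p\omega\big),\qquad\Delta_p=\Pi_pA(\zeta)\Pi_p.\tag{2.2}$$
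Indeed, $w=R_p(h,\sigma,\xi+h\zeta)f$ satisfies $(1-\Pi_p)w=O(h)$ and $\Pi_p(1+iA(\zeta))w=\Pi_pf$.

### 2.1. Main result

Fix $0<\beta<1/2$ and put $\ell=\varepsilon^\beta$. Fix a real $\chi\in C_c^\infty(\mathcal B(0,3))$ equal to one on $\mathcal B(0,2)$, and let $\chi_y=\chi((\cdot-y)/\ell)$. Perturbations are measured in the norm
$$\|\phi\|_{W,\ell}=\sup_y\|\chi_y\phi\|_W.$$
For $s>d/2$ we have $|\phi|_{L^\infty}\le\|\phi\|_{W,\ell}\lesssim\|\phi\|_W\lesssim\varepsilon^{-d/2}\|\phi\|_{\varepsilon,s}$.

**Theorem 2.3.** *Under Assumption 2.1, let $0<K\le K_a+1/2$ and $T>0$, and set*
$$t_\varepsilon=T\sqrt\varepsilon|\ln\varepsilon|,\qquad T_\infty=\frac K{\gamma|a|_{L^\infty}}\in(0,\infty].$$

*(i) Suppose $T<T_\infty$, and let $\eta>0$. For $\varepsilon$ small enough and every real $\phi\in H^{s_a}$ with $\|\phi\|_{W,\ell}\le1$, the solution of (1.1)–(1.2) exists on $[0,t_\varepsilon]$ and satisfies there*
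$$|(u-u_a)(t,x)|\le\varepsilon^{K-\eta}\exp\big(\gamma|a(x)|t/\sqrt\varepsilon\big).$$
*In particular $u-u_a\to0$ uniformly on $[0,t_\varepsilon]\times\mathbb R^d$.*

*(ii) Suppose $T>T_\infty$ and $\gamma|a|_{L^\infty}T<K_a+1/2$. Let $\Omega$ be a nonempty compact subset of the open set $\{x:\gamma|a(x)|T>K\}$. There are $\kappa>0$ and, for all small $\varepsilon$, real functions $\phi_\varepsilon\in C_c^\infty$ supported within distance $\ell$ of $\Omega$, with the following properties. First,*
$$\|\phi_\varepsilon\|_{W,\ell}+\|\phi_\varepsilon\|_{\varepsilon^m,s}\to0\quad\text{for every }s,\tag{2.3}$$
*where $m\ge1$ depends only on the matrices $A_j$ and on $B,\omega,k,\vec e$. Second, the solution of (1.1)–(1.2) with $\phi=\phi_\varepsilon$ exists on $[0,t_\varepsilon]$, is bounded uniformly in $\varepsilon$, and satisfies*
$$\int_{\mathcal B(x,5\ell)}|(u-u_a)(t_\varepsilon,x')|^2dx'\ge\kappa\,\ell^d\qquad\text{for all }x\in\Omega.\tag{2.4}$$
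*Consequently, for every ball $\mathcal O\subset\Omega$ and every $1\le q\le\infty$,*
$$\liminf_{\varepsilon\to0}|(u-u_a)(t_\varepsilon)|_{L^q(\mathcal O)}>0.$$

### 2.2. Comments

*On the criterion.* Let $0<K<K_a+1/2$. If $\gamma=0$, part (i) applies to every $T$. If $\gamma>0$, part (ii) applies to every $T$ slightly above $T_\infty$. Thus no degenerate case remains, and $T_\infty$ is the exact threshold. The endpoint $K=K_a+1/2$ is discussed in Remark 3.8.

*On the assumptions.* Under a weak transparency condition, [LT, §6.5] constructs WKB solutions with $K_a$ arbitrarily large. We exclude the non-oscillating phase $(\omega,k)=(0,0)$. The three-wave example of [LT, §5.1] is nevertheless covered, since multiplying its first and third unknowns by $e^{-it/\varepsilon}$ changes the phase to $(1,0)$.

*On the perturbation.* A value $m>1$ is needed only for resonances at infinite frequency. In their absence $m=1$, as the next theorem shows, and (2.3) involves the Sobolev norms of [LT].

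### 2.3. Extensions

#### 2.3.1. Isolated resonances of any rank

Suppose in this paragraph that $H(\xi)=\sum_j\lambda_j(\xi)P_j(\xi)$, with continuous eigenvalues and continuous orthogonal projectors summing to the identity. Following [LT], define the resonant phases and interaction coefficients
$$\psi_{ij}(\xi)=\lambda_i(\xi+k)-\lambda_j(\xi)-\omega,$$
$$b^+_{ij}(\xi)=P_i(\xi+k)B_+P_j(\xi),\qquad b^-_{ji}(\xi)=P_j(\xi)B_-P_i(\xi+k).$$

A *link* is a triple $(i,j,\xi)$ with $\psi_{ij}(\xi)=0$ and $(b^+_{ij},b^-_{ji})(\xi)\ne(0,0)$. Its *ends* are $(j,\xi)$ and $(i,\xi+k)$, which are distinct because $(\omega,k)\ne0$. It is *isolated* if it shares no end with another link. Its *rate* is
$$\max\big\{|\mathrm{Re}\sqrt\mu|:\ \mu\text{ is an eigenvalue of }b^+_{ij}(\xi)b^-_{ji}(\xi)\big\}.$$
We say that there is *no resonance at infinity* if, for all $i,j$,
$$|\xi_n|\to\infty\ \text{ and }\ \psi_{ij}(\xi_n)\to0\quad\Longrightarrow\quad(b^+_{ij},b^-_{ji})(\xi_n)\to0.\tag{2.5}$$

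**Theorem 2.4.** *(i) The index $\gamma$ is at least the rate of any isolated link.*

*(ii) Under (2.5), Theorem 2.3 holds with $m=1$.*

*(iii) If (2.5) holds and all links are isolated, then $\gamma$ is the supremum of their rates, or zero if there is no link.*

The partial transparency hypotheses of [LT] imply that all links are isolated. Condition (2.5) is automatic for transparent pairs. For the other pairs it holds when $\psi_{ij}$ stays away from zero at infinity, which is how boundedness of the resonant set is used in [LT].

In rank one, the only possible nonzero eigenvalue is $\Gamma_{ij}=\operatorname{tr}b^+_{ij}b^-_{ji}$. So in the setting of [LT], $\gamma$ is their growth coefficient, and $\mathbf\Gamma>0$ implies $\gamma>0$ already by (i).

#### 2.3.2. Stability over times of order one

For a matrix function $Q$, let
$$\mathcal DQ(\xi)=i\big((H(\xi+k)-\omega)Q(\xi)-Q(\xi)H(\xi)\big).$$
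Call $F(\xi)$ *transparent* on a set if $F=\mathcal DQ$ there, with $Q$ bounded and measurable. Given a spectral decomposition, this means $|P_i(\xi+k)F(\xi)P_j(\xi)|\le C|\psi_{ij}(\xi)|$ for all $i,j$.

**Assumption 2.5 (Symmetrizability).**

(a) $B_+$ is transparent on $\{|\xi|\ge M_0\}$ for some $M_0$.

(b) There is a Lipschitz Hermitian matrix $S(\xi)$, commuting with $H(\xi)$ and satisfying $C^{-1}\le S\le C$, such that $S(\xi+k)B_++B_-^*S(\xi)$ is transparent on $\mathbb R^d$. Here $*$ denotes the adjoint.

No condition is placed on ranks or overlaps. Remark 4.2 checks this assumption in the stable case of [LT]. Let $I_n=\delta^{-1}(n+[0,1)^d)$ and
$$\|f\|_X=\varepsilon^{-d/4}\sum_{n\in\mathbb Z^d}|\hat f|_{L^2(I_n)}.$$

**Theorem 2.6.** *Under Assumptions 2.1 and 2.5, with $s_a\ge d+2$, there are $c_0,C>0$ such that the following holds for small $\varepsilon$. If $u(0)\in H^{s_a}$ and*
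$$\mathcal N:=\|(u-u_a)(0)\|_X+\varepsilon^{K_a}\sup_t\|r_a\|_X\le c_0\sqrt\varepsilon,$$
*then $u$ exists on $[0,T_a]$, and $|u-u_a|_{L^\infty}\le\|u-u_a\|_X\le C\mathcal N$ there.*

*If moreover $0\le s<s_a-1-d/2$ and multiplication by $v_a$ is uniformly bounded for $\|\cdot\|_{\varepsilon,s}$, then*
$$\sup_t\|u-u_a\|_{\varepsilon,s}\lesssim\|(u-u_a)(0)\|_{\varepsilon,s}+\varepsilon^{K_a}\sup_t\|r_a\|_{\varepsilon,s}.$$

For $s>d/2$, the Cauchy–Schwarz inequality gives
$$\|f\|_X\lesssim\varepsilon^{-d/2}\|f\|_{\varepsilon,s},\qquad\|e^{i\xi\cdot x/\varepsilon}f\|_X\lesssim\varepsilon^{-d/4}\|f\|_{H^s}\quad\text{uniformly in }\xi.$$
The first bound recovers the range $K,K_a>(d+1)/2$ of [LT]. By the second, $K,K_a>(d+2)/4$ suffices when $\phi$ and $r_a$ are finite sums of plane waves with arbitrary wavenumbers and envelopes bounded in $H^s$.

The threshold $c_0\sqrt\varepsilon$ is of optimal order in this norm. To see this, append to the system the decoupled equation $\partial_tz=\varepsilon^{-1/2}z^2$, which preserves the assumptions. For $\varphi\in C_c^\infty$ with $\varphi(0)=1$, the datum $C\sqrt\varepsilon\,\varphi(x/\sqrt\varepsilon)$ has $X$-norm $O(\sqrt\varepsilon)$ and blows up by time $1/C$.

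## 3. Main proof

We prove Theorem 2.3. After two lemmas on chains (§3.1), we treat the linearized equation with frozen envelope, bounding its flow from above (§3.2) and constructing growing wave packets (§3.3). Finite speed of propagation then leads back to (1.1) (§§3.4–3.5).

### 3.1. Preparation

For $\mathrm{Re}\,\lambda>0$ and $R=\Pi(1+i\Delta)^{-1}\Pi\in\mathcal K$, set
$$\Phi_\lambda(R)=R\big(1+(\lambda-1)R\big)^{-1}=\Pi(\lambda+i\Delta)^{-1}\Pi.$$
This is continuous in $(\lambda,R)$ and bounded by $1/\mathrm{Re}\,\lambda$. We apply it termwise to sequences. Then (2.1) reads $w=\Phi_\lambda(R)\mathbb Bw$, so that
$$\gamma\le b:=|B_+|+|B_-|.$$

Let $\mathcal C_{h_0}$ be the closure of $\{R(h,\sigma,\xi):h\le h_0\}$ in the compact metrizable space $\mathcal K^{\mathbb Z}$. The set of chains is $\bigcap_{h_0>0}\mathcal C_{h_0}$, and is therefore closed. Each $\mathcal C_{h_0}$ is invariant under two operations:

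- shifts in $p$, which translate $(\sigma,\xi)$ by a multiple of $(\omega,k)$;
- the maps $\Phi_{1+i\nu}$, $\nu\in\mathbb R$, which replace $\sigma$ by $\sigma-h\nu$.

Note also that $\Phi_{\lambda+i\nu}=\Phi_\lambda\circ\Phi_{1+i\nu}$.

**Lemma 3.1.** *Let $h_n\to0$, $R^n\in\mathcal C_{h_n}$ and $\mathrm{Re}\,\lambda_n\to\lambda>0$. Suppose that*
$$\|w^n\|_{\ell^\infty}=1,\qquad\|w^n-\Phi_{\lambda_n}(R^n)\mathbb Bw^n\|_{\ell^\infty}\to0.$$
*Then $\lambda$ is an exponent of some chain. In particular, if $\gamma>0$, then $\gamma$ is itself an exponent.*

*Proof.* By the two invariances, we may assume that $\lambda_n$ is real and $|w^n_0|\ge1/2$. Along a subsequence, $R^n$ and $w^n$ converge termwise to a chain $R$ and to a bounded sequence $w\ne0$. Passing to the limit in each component gives $w=\Phi_\lambda(R)\mathbb Bw$. For the last assertion, apply this to a maximizing sequence of exponents. ∎

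We shall use three classical facts ([BCR, Ch. 2], [H, App. A.2]).

1. The image of a semialgebraic set under a semialgebraic map is semialgebraic.
2. If $z$ lies in the closure of a semialgebraic set $\mathcal A$, there is a continuous semialgebraic curve $f$ on $[0,1]$ with $f(0)=z$ and $f((0,1])\subset\mathcal A$.
3. Near $0^+$, a real semialgebraic function of $h$ is continuous, and is constant or strictly monotone. It either vanishes identically there or is equivalent to $Ch^\alpha$ with $C\ne0$ and $\alpha\in\mathbb Q$.

**Lemma 3.2.** *Let $R$ be a chain.*

*(i) $R_p$ has a limit $R_\infty$ as $|p|\to\infty$, and the constant sequence $R_\infty$ is a chain.*

*(ii) There are $c,C>0$, $M\ge0$ and, for every small $h>0$, a point $(\sigma_h,\xi_h)$ such that*
$$|\xi_h|\le Ch^{-M},\qquad|R_p(h,\sigma_h,\xi_h)-R_p|\le Ch^c\langle p\rangle^N\quad(p\in\mathbb Z).$$
*If $R$ has finite frequency, one can take $M=0$.*

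*Proof.* The matrix $R_p(h,\sigma,\xi)^{-1}$ is affine in $p$. By Cramer's rule, $R_p(h,\sigma,\xi)=G(p)/q(p)$, where $G$ and $q$ are the adjugate and the determinant, both divided by the Euclidean norm of the coefficient vector of the determinant. These polynomials have degree at most $N$, and $|G|\le|q|$ on $\mathbb R$. Hence $(G,q)$ ranges over a bounded set.

Take a sequence $(h_n,\sigma_n,\xi_n)$ defining $R$, with $\xi_n$ bounded if possible. After extraction, $\sigma_n/\langle\sigma_n\rangle$ and $\xi_n/\langle\xi_n\rangle$ converge, and $(G_n,q_n)\to(G_*,q_*)$ with $q_*\ne0$. Let $\mathcal Z$ be the finite set of integer zeros of $q_*$. Then $R_p=G_*(p)/q_*(p)$ for $p\notin\mathcal Z$.

This rational function is bounded on the large integers, so it has a limit at infinity. The constant sequence $R_\infty$ is a limit of shifts of $R$. This proves (i).

For (ii), consider the set of tuples
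$$\Big(h,\ \frac\sigma{\langle\sigma\rangle},\ \frac\xi{\langle\xi\rangle},\ G,\ q,\ \big(R_p(h,\sigma,\xi)\big)_{p\in\mathcal Z}\Big),\qquad h>0.$$
It is semialgebraic by fact 1, and our sequence converges to a point of its closure with $h=0$. Fact 2 gives a curve ending at that point, and by fact 3 we may parametrize it by $h$.

Along this curve, fact 3 gives $|\xi_h|\le Ch^{-M}$, with $M=0$ if $\xi_n$ is bounded. Write $R^h=R(h,\sigma_h,\xi_h)$. Fact 3 also shows that, for some $c>0$, the differences $G_h-G_*$, $q_h-q_*$ and $R_p^h-R_p$ for $p\in\mathcal Z$ are $O(h^c)$. For $p\notin\mathcal Z$ we have
$$q_*(p)(R^h_p-R_p)=(q_*-q_h)(p)R^h_p+(G_h-G_*)(p),$$
and $|q_*|$ is bounded below on $\mathbb Z\setminus\mathcal Z$. ∎

We shall twice use the bounded weights $\varpi_p=e^{\alpha\min(|p|,n)}$. They satisfy $\varpi_{p+q}\le e^{\alpha|q|}\varpi_p$ uniformly in $n$.

### 3.2. Upper bound for the frozen flow

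From now on $\tau=t/\delta$, so that $\theta=k\cdot x/\varepsilon-\omega\tau/\delta$. For $z=\rho e^{i\vartheta}\in\mathbb C$, consider the real operator
$$L_z=\partial_\tau+\frac i\delta H(\varepsilon D)-ze^{i\theta}B_+-\bar ze^{-i\theta}B_-.$$
On sequences $V(\tau)$, define
$$(\mathbb L_{h,\sigma,\xi}V)_p=\partial_\tau V_p+\frac ih\big(H(\xi+pk)-\sigma-p\omega\big)V_p-(\mathbb BV)_p.$$
For $\rho>0$ and $\tau_0\in\mathbb R$, let
$$\mathcal TV(\tau,x)=e^{i\xi\cdot x/\varepsilon-i\sigma\tau/\delta}\sum_pe^{ip(\theta+\vartheta)}V_p\big(\rho(\tau-\tau_0)\big).$$
A direct computation gives
$$L_z\mathcal TV=\rho\,\mathcal T\,\mathbb L_{\rho\delta,\sigma,\xi}V.\tag{3.1}$$

**Proposition 3.3.** *Let $\gamma^+>\gamma$. For small $\varepsilon$ and all $|z|\le|a|_{L^\infty}$, the propagator $\Sigma_z$ of $L_z$ satisfies*
$$\|\Sigma_z(\tau,\tau')\|_{W\to W}\le Ce^{\gamma^+|z|(\tau-\tau')},\qquad\tau\ge\tau',$$
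*with $C$ independent of $\varepsilon,z,\tau,\tau'$.*

*Proof.* For $z=0$ the flow is isometric. For $z\ne0$, decompose the datum into plane waves and use (3.1) with $\sigma=0$ and $\tau_0=\tau'$. It then suffices to prove the following, uniformly in $\xi$ and in small $h$. If $\mathbb L_{h,0,\xi}V=0$ and $V_p(0)=0$ for $p\ne0$, then
$$\sum_p|V_p(\tau)|\le Ce^{\gamma^+\tau}|V_0(0)|.\tag{3.2}$$
Here $V$ is the mild solution in $\ell^1$, which is $O(e^{b\tau})$.

Write $\Phi_\lambda=\Phi_\lambda(R(h,0,\xi))$. There are $C_0,h_0>0$ such that
$$\|w\|_{\ell^\infty}\le C_0\|(1-\Phi_\lambda\mathbb B)w\|_{\ell^\infty}\qquad\text{for }\mathrm{Re}\,\lambda\ge\gamma^+,\ h\le h_0,\ \xi\in\mathbb R^d.\tag{3.3}$$
This is clear for $\mathrm{Re}\,\lambda\ge2b$. If it failed in the remaining strip, Lemma 3.1 would produce an exponent at least $\gamma^+$, contradicting the definition of $\gamma$.

The operator $1-\Phi_\lambda\mathbb B$ is holomorphic in $\lambda$ and is invertible on $\ell^\infty$ for $\mathrm{Re}\,\lambda>b$. By (3.3) and connectedness, it is invertible for all $\mathrm{Re}\,\lambda\ge\gamma^+$. Hence
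$$w(\lambda)=(1-\Phi_\lambda\mathbb B)^{-1}\Phi_\lambda V(0)$$
is holomorphic there. For large $\mathrm{Re}\,\lambda$ it is the Laplace transform of $V$.

Apply (3.3) to $\varpi w$, using
$$\|\Phi_\lambda[\mathbb B,\varpi]w\|_{\ell^\infty}\le(\gamma^+)^{-1}b(e^\alpha-1)\|\varpi w\|_{\ell^\infty}.$$
For a small fixed $\alpha>0$ the commutator is absorbed. Letting $n\to\infty$, we find
$$|w_p(\lambda)|\le2C_0e^{-\alpha|p|}\,\big|(\lambda+iH(\xi)/h)^{-1}V_0(0)\big|.$$
The square of the last factor has integral $\pi|V_0(0)|^2/\mathrm{Re}\,\lambda$ on each vertical line. The Paley–Wiener theorem for the Hardy space of a half-plane therefore gives
$$|e^{-\gamma^+\tau}V_p|_{L^2(\mathbb R_+)}\le Ce^{-\alpha|p|}|V_0(0)|.$$
Since $H$ is Hermitian, we also have $|V_p(\tau)|\le|V_p(0)|+\int_0^\tau|(\mathbb BV)_p|$. The Cauchy–Schwarz inequality and summation over $p$ give (3.2). ∎

### 3.3. Lower bound

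In this section $\gamma>0$. A bounded solution of (2.1) need not be summable, so we first replace it by a localized one.

**Lemma 3.4.** *There is a chain $R$ with the following property. For every $\gamma^-\in(0,\gamma)$ there is a smooth $V(\tau)$, defined for $\tau\le0$, with $V(0)\ne0$ and*
$$V_p=\Pi_pV_p,\qquad\partial_\tau V_p+i\Delta_pV_p=\Pi_p(\mathbb BV)_p,\tag{3.4}$$
$$\sum_p\langle p\rangle^r|\partial_\tau^jV_p(\tau)|\le C_{r,j}e^{\gamma^-\tau}\qquad(r,j\in\mathbb N).\tag{3.5}$$

*Proof.* By Lemma 3.1, there are a chain $R$ and a bounded $w\ne0$ with $w=\Phi_\gamma(R)\mathbb Bw$. Let $R_\infty$ be given by Lemma 3.2, and put $B[\vartheta]=e^{i\vartheta}B_++e^{-i\vartheta}B_-$.

*First case: $1-\Phi_\gamma(R_\infty)B[\vartheta]$ is invertible for all real $\vartheta$.* Its inverse is analytic and periodic, so its Fourier coefficients satisfy $\sum e^{\alpha|p|}|J_p|<\infty$ for some $\alpha>0$. We have
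$$w=J*(E\,\mathbb Bw),\qquad E_p=\Phi_\gamma(R_p)-\Phi_\gamma(R_\infty)\to0\quad(|p|\to\infty).$$
Separating $|p|\le p_0$ from $|p|>p_0$, with $p_0$ large, we obtain
$$\|\varpi w\|_{\ell^\infty}\le C\|\varpi E\,\mathbb Bw\|_{\ell^\infty}\le\tfrac12\|\varpi w\|_{\ell^\infty}+C'\|w\|_{\ell^\infty},$$
uniformly in $n$. So $w$ decays exponentially, and we take $V=e^{\gamma\tau}w$.

*Second case: that matrix has a kernel vector $w_*\ne0$ at some $\vartheta_*$.* We use the constant chain $R_\infty=\Pi_\infty(1+i\Delta_\infty)^{-1}\Pi_\infty$ instead of $R$. On $\operatorname{ran}\Pi_\infty$, let
$$\mathcal M(\vartheta)=-i\Delta_\infty+\Pi_\infty B[\vartheta].$$
Then $w_*\in\operatorname{ran}\Pi_\infty$ and $\mathcal M(\vartheta_*)w_*=\gamma w_*$. Choose a circle centered at $\gamma$, contained in $\{\mathrm{Re}\,\lambda>\gamma^-\}$ and avoiding the spectrum of $\mathcal M(\vartheta_*)$. Choose a smooth periodic cut-off $\chi_*$ with $\chi_*(\vartheta_*)=1$, on whose support the spectrum of $\mathcal M(\vartheta)$ still avoids the circle. Define $V$ by
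$$\sum_pV_p(\tau)e^{ip\vartheta}=\frac{\chi_*(\vartheta)}{2\pi i}\oint e^{\lambda\tau}\big(\lambda-\mathcal M(\vartheta)\big)^{-1}w_*\,d\lambda.$$
The right side is annihilated by $\partial_\tau-\mathcal M(\vartheta)$ and equals $w_*$ at $(0,\vartheta_*)$. All its derivatives are $O(e^{\gamma^-\tau})$ for $\tau\le0$. This gives (3.4) and (3.5). ∎

We fix this chain. If $\gamma$ is an exponent of a finite-frequency chain with exponentially decaying $w$, we choose that chain, with $V=e^{\gamma\tau}w$. We set $m=1+M/2$, with $M$ from Lemma 3.2.

The chain does not depend on $\gamma^-$, so neither does the exponent $c$ in the next statement. This will be essential in §3.5.

**Proposition 3.5.** *There is $c>0$ with the following property. Given $\gamma^-\in(0,\gamma)$ and $\rho_0>0$, for small $\varepsilon$, for every $y$ with $\rho:=|a(y)|\ge\rho_0$ and every $\tau_*$, there is a smooth real function $U_y$ on $\{\tau\le\tau_*\}$, supported in $\mathcal B(y,\ell)$, such that*
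$$\|U_y(\tau)\|_W+\varepsilon^{-c}\|L_{a(y)}U_y(\tau)\|_W\le C_1e^{\gamma^-\rho(\tau-\tau_*)},\tag{3.6}$$
$$|(\varepsilon^m\partial_x)^\alpha U_y(\tau)|_{L^\infty}\le C_\alpha e^{\gamma^-\rho(\tau-\tau_*)},\tag{3.7}$$
$$|U_y(\tau_*)|_{L^2}\ge c_1\ell^{d/2}.\tag{3.8}$$
*The positive constants $C_1,C_\alpha,c_1$ are independent of $\varepsilon,y,\tau_*$.*

*Proof.* Take $V$ from Lemma 3.4 and put $F=(1-\partial_\tau+\mathbb B)V$. Then (3.4) says that $V_p=R_pF_p$. With $h=\rho\delta$ and $(\sigma_h,\xi_h)$ from Lemma 3.2, set
$$V^h_p=R_p(h,\sigma_h,\xi_h)F_p.$$
By the definition of the resolvent,
$$\mathbb L_{h,\sigma_h,\xi_h}V^h=F-(1-\partial_\tau+\mathbb B)V^h=(1-\partial_\tau+\mathbb B)(V-V^h).$$
By Lemma 3.2 and (3.5), both $V^h-V$ and $\mathbb L_{h,\sigma_h,\xi_h}V^h$ are $O(h^ce^{\gamma^-\tau})$ in $\ell^1$. Also $|V_p^h|\le|F_p|$.

Let $\varphi\in C_c^\infty(\mathcal B(0,1))$ be real with $|\varphi|_{L^2}=1$, and let $\varphi_y=\varphi((\cdot-y)/\ell)$. Put
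$$U=\varphi_y\,\mathcal TV^h,$$
where $\mathcal T$ is taken with $z=a(y)$, $(\sigma,\xi)=(\sigma_h,\xi_h)$ and $\tau_0=\tau_*$. The commutator $[L_z,\varphi_y]=\delta A(\nabla\varphi_y)$ is $O(\delta/\ell)$ in $W$. Together with (3.1), this gives (3.6) for $U$, after replacing $c$ by $\min(c/2,1/2-\beta)$. The bound (3.7) follows from (3.5) and $|\xi_h+pk|/\varepsilon\le C\varepsilon^{-m}\langle p\rangle$.

At the final time,
$$\ell^{-d}|U(\tau_*)|_{L^2}^2=\sum_{p,q}\big(V_p(0),V_q(0)\big)\,\ell^{-d}\!\int\varphi_y^2\,e^{i(p-q)(\theta+\vartheta)}dx+o(1).$$
If $k\ne0$, the terms with $p\ne q$ tend to zero uniformly in $y$, by the Riemann–Lebesgue lemma and $\ell/\varepsilon\to\infty$.

If $k=0$, then $\omega\ne0$, and the resolvent identity gives $R_p(h,\sigma,\xi)R_q(h,\sigma,\xi)=O(h)$ for $p\ne q$. Hence $\Pi_p\Pi_q=0$, and these terms vanish.

In both cases the sum tends to $\sum_p|V_p(0)|^2>0$. Since $L_z$ is real, we may take for $U_y$ whichever of $\mathrm{Re}\,U$ and $\mathrm{Im}\,U$ has the larger $L^2$ norm at $\tau_*$. ∎

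### 3.4. Existence over logarithmic times

Let $\tau_*=T|\ln\varepsilon|$. The perturbation $v=u-u_a$ solves
$$\partial_\tau v+\frac i\delta H(\varepsilon D)v=B(u_a)v+B(v,v)-\varepsilon^{K_a+1/2}r_a.$$
In $\mathcal B(y,2\ell)$, this equation coincides with the *local problem at $y$*:
$$L_{a(y)}w=E_yw+B(w,w)-\varepsilon^{K_a+1/2}r_a,\qquad E_y=\chi_yB\big(u_a-2\,\mathrm{Re}(a(y)e^{i\theta}\vec e\,)\big).\tag{3.9}$$
We pose (3.9) on all of $\mathbb R^d$. It is locally well posed in the algebra $W$, and its solutions persist while their norm stays finite.

For $0<\nu<\min(1,s_a-d/2)$,
$$\|\chi_y(a-a(y))\|_W\le\int|\hat a(\zeta)|\,|\hat\chi(\cdot-\ell\zeta)-\hat\chi|_{L^1}d\zeta\le C\ell^\nu\int|\zeta|^\nu|\hat a(\zeta)|d\zeta.$$
Moreover $\|g(t)-a\|_W\le Ct$. Hence, for some $c>0$ and small $\varepsilon$,
$$\sup_y\ \sup_{0\le\tau\le\tau_*}\|E_y\|_W\le\varepsilon^c.\tag{3.10}$$

**Lemma 3.6.** *Let $w\in C^0([0,\tau_*],W)$ solve the local problem at $y$. Suppose that $|x-y|\le3\ell/2$ and that $v(0)=w(0)$ on $\mathcal B(x,\ell/2)$. Then, for small $\varepsilon$, we have $v(\tau,x)=w(\tau,x)$ for all $\tau\le\tau_*$ at which $v$ is defined.*

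*Proof.* In $\mathcal B(x,\ell/2)$, the continuous function $v-w$ solves a homogeneous linear symmetric hyperbolic system with bounded zeroth-order coefficients and zero data. Its propagation speed in the time $\tau$ is $O(\delta)$. Since $\delta\tau_*=o(\ell)$, the local energy inequality gives the claim. ∎

**Lemma 3.7.** *Let $0<K\le K_a+1/2$, $\gamma^+>\gamma$ and $\eta>0$. For small $\varepsilon$, if $\gamma^+|a(y)|T\le K-\eta$ and $\|w(0)\|_W\le\varepsilon^K$, then the solution of (3.9) exists on $[0,\tau_*]$ and*
$$\|w(\tau)\|_W\le C(1+\tau)\varepsilon^Ke^{\gamma^+|a(y)|\tau},$$
*uniformly in $y$.*

*Proof.* As long as $\|w\|_W\le\varepsilon^{\eta/2}$, Proposition 3.3 and (3.10) show that $f(\tau)=e^{-\gamma^+|a(y)|\tau}\|w(\tau)\|_W$ satisfies
$$f(\tau)\le C(1+\tau)\varepsilon^K+C(\varepsilon^c+\varepsilon^{\eta/2})\int_0^\tau f.$$
Gronwall's lemma gives the stated bound. That bound is $O(\varepsilon^\eta|\ln\varepsilon|)$, which closes the bootstrap. ∎

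**Proof of Theorem 2.3(i).** Choose $\gamma^+>\gamma$ with $\gamma^+|a|_{L^\infty}T<K$ and $(\gamma^+-\gamma)|a|_{L^\infty}T<\eta$. For each $x$, apply Lemma 3.7 with $y=x$ and $w(0)=\varepsilon^K\chi_x\phi$, and then Lemma 3.6. This gives the pointwise bound as long as $u$ exists. In particular $u$ stays bounded, so it exists up to $t_\varepsilon$. ∎

### 3.5. Endgame: proof of Theorem 2.3(ii)

*Choice of parameters.* Let $w_y^0$ solve (3.9) with zero datum. Since $\gamma|a|_{L^\infty}T<K_a+1/2$, Lemma 3.7 applies to it for every $y$, with $K_a+1/2$ in place of $K$. We can therefore fix $c>0$, admissible in Proposition 3.5, such that
$$\|E_y\|_W+\|w^0_y\|_W\le\varepsilon^c\quad\text{on }[0,\tau_*],\text{ for all }y.$$
Let $\rho_0=\min_\Omega|a|$. Only now do we choose $\gamma^-<\gamma<\gamma^+$, so close to $\gamma$ that
$$\gamma^+<2\gamma^-,\qquad c':=c-(\gamma^+-\gamma^-)|a|_{L^\infty}T>0,\qquad\gamma^-\rho_0T>K.\tag{3.11}$$

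*One packet.* Let $y\in\Omega$, $\rho=|a(y)|$, $n(\tau)=e^{\gamma^-\rho(\tau-\tau_*)}$ and $0<\mu\le1$. Write the solution of (3.9) with datum $\mu U_y(0)$ as
$$w_y=w^0_y+\mu U_y+Z.$$
Then $Z(0)=0$ and
$$L_{a(y)}Z=\big(E_y+B(w_y^0)\big)(\mu U_y+Z)+B(\mu U_y+Z,\mu U_y+Z)-\mu L_{a(y)}U_y.$$
As long as $\|Z\|_W\le\mu n$, Proposition 3.3 and (3.6) give
$$\|Z(\tau)\|_W\le C\int_0^\tau e^{\gamma^+\rho(\tau-\tau')}\big(\varepsilon^c\mu n(\tau')+\mu^2n(\tau')^2\big)d\tau'.$$
The first term contributes at most $C\varepsilon^ce^{(\gamma^+-\gamma^-)\rho\tau_*}\mu n(\tau)$. The second contributes at most $C\mu^2n(\tau)^2$, because $2\gamma^->\gamma^+$. Since $n\le1$, we obtain
$$\|Z(\tau)\|_W\le C_2(\varepsilon^{c'}+\mu)\,\mu\,n(\tau),$$
with $C_2$ independent of $\varepsilon,\mu,y$.

Fix $\mu_0\in(0,1]$ such that $4C_2\mu_0\le\min(1,c_1|\mathcal B(0,1)|^{-1/2})$. If $\mu\le\mu_0$ and $\varepsilon^{c'}\le\mu_0$, the bootstrap closes. Thus $w_y$ exists and is uniformly bounded on $[0,\tau_*]$. By (3.8),
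$$|(w_y-w_y^0)(\tau_*)|_{L^2(\mathcal B(y,\ell))}\ge\tfrac12c_1\mu\,\ell^{d/2}.\tag{3.12}$$

*Superposition.* Let $Y$ be a maximal $4\ell$-separated subset of $\Omega$, and set
$$\varepsilon^K\phi_\varepsilon=\mu_0\sum_{y\in Y}U_y(0).$$
The packets have disjoint supports, and each cut-off $\chi_x$ meets a bounded number of them. By (3.6) and (3.7), both norms in (2.3) are $O(\varepsilon^{\gamma^-\rho_0T-K})$. This tends to zero by (3.11).

If $x$ is within $3\ell/2$ of some $y\in Y$, Lemma 3.6 gives $v(\tau,x)=w_y(\tau,x)$. Otherwise $v(0)$ vanishes on $\mathcal B(x,\ell/2)$, and the same lemma gives $v(\tau,x)=w_x^0(\tau,x)$. So $v$ is uniformly bounded and exists up to $\tau_*$.

For $x\in\Omega$, the ball $\mathcal B(x,5\ell)$ contains $\mathcal B(y,\ell)$ for some $y\in Y$. Since $|w^0_y|\le\varepsilon^c$, (3.12) implies (2.4). A fixed ball $\mathcal O\subset\Omega$ contains on the order of $\ell^{-d}$ disjoint balls of radius $5\ell$, so $|v(\tau_*)|_{L^2(\mathcal O)}$ is bounded below. The other $L^q$ bounds follow from Hölder's inequality and the uniform bound on $v$. ∎

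**Remark 3.8.** At the endpoint $K=K_a+1/2$, the consistency error is as large as the perturbation, and we obtain slightly less. Given $0<K'<K$, choose $T<T_\infty$ and a closed ball $\Omega$ on which $\gamma|a|T>K-K'$. Repeat the argument with $\mu=\varepsilon^{K'}$, and with $K-K'$ in place of $K$ in (3.11). By (3.12), the solutions issued from $\phi=\phi_\varepsilon$ and from $\phi=0$ differ by at least a constant times $\varepsilon^{K'}$ in $L^2(\Omega)$. For each $\varepsilon$, one of them is therefore at a comparable distance from $u_a$. This is the deviation estimate of [LT] with $K_0=0$.

## 4. Other proofs

### 4.1. Proof of Theorem 2.4

(i) Let $(i,j,\xi)$ be an isolated link with positive rate. Take $w_1\ne0$ with $b^+_{ij}b^-_{ji}w_1=\lambda^2w_1$, where $\mathrm{Re}\,\lambda$ is the rate. Put $w_0=\lambda^{-1}b^-_{ji}w_1$, and $w_p=0$ for $p\ne0,1$.

Consider the chain (2.2) with $\sigma=\lambda_j(\xi)$ and $\zeta=0$. Isolation gives
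$$\Pi_1B_+w_0=b^+_{ij}w_0,\qquad\Pi_0B_-w_1=b^-_{ji}w_1,\qquad\Pi_{-1}B_-w_0=\Pi_2B_+w_1=0.$$
So $w$ solves (2.1), and $\lambda$ is an exponent.

(ii) Let $\gamma>0$. By Lemma 3.1, some $w\neq0$ solves (2.1) with $\lambda=\gamma$, for a chain defined by a sequence $(h_n,\sigma_n,\xi_n)$. After extraction, $\xi_n$ converges or tends to infinity, and for all $j,p$,
$$P_j(\xi_n+pk)\to P_{j,p},\qquad h_n^{-1}\big(\lambda_j(\xi_n+pk)-\sigma_n-p\omega\big)\to d_{j,p}\in[-\infty,\infty].$$
Call $(j,p)$ *active* if $d_{j,p}$ is finite. Then $\Pi_p=\sum P_{j,p}$ and $\Delta_p=\sum d_{j,p}P_{j,p}$, where all sums, here and below, run over active indices. The active components $w_{j,p}=P_{j,p}w_p$ satisfy
$$(\gamma+id_{j,p})w_{j,p}=\sum_{j'}P_{j,p}B_+w_{j',p-1}+\sum_{j'}P_{j,p}B_-w_{j',p+1}.\tag{4.1}$$

If $(j,p)$ and $(i,p+1)$ are active, then $\psi_{ij}(\xi_n+pk)=O(h_n)$. Were $|\xi_n|\to\infty$, (2.5) would make the right side of (4.1) vanish, forcing $w=0$. So $\xi_n\to\xi$, the chain has finite frequency, and each nonzero coupling in (4.1) comes from a link $(i,j,\xi+pk)$.

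If $k\ne0$, the couplings tend to zero as $|p|\to\infty$, again by (2.5). Hence
$$\sup_{|p|>n}|w_p|\le\tfrac12\sup_{|p|\ge n}|w_p|\quad\text{for large }n.$$
If $k=0$, each $j$ is active for at most one $p$. In both cases $w$ decays exponentially, so $m=1$ by the choice made after Lemma 3.4.

(iii) By (i), it remains to bound $\gamma$ from above, and we may assume $\gamma>0$. If all links are isolated, (4.1) splits into uncoupled equations, whose solutions vanish, and pairs
$$(\gamma+id')w'=b^+w'',\qquad(\gamma+id'')w''=b^-w'.$$
Some pair has a nonzero solution, and then $\mu=(\gamma+id')(\gamma+id'')$ is an eigenvalue of $b^+b^-$. By the Cauchy–Schwarz inequality,
$$2(\mathrm{Re}\sqrt\mu)^2=|\mu|+\mathrm{Re}\,\mu\ge(\gamma^2+|d'd''|)+(\gamma^2-d'd'')\ge2\gamma^2.$$
So that link has rate at least $\gamma$. ∎

### 4.2. Proof of Theorem 2.6

We return to the time $t$ and consider the linear equation
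$$\partial_tv+\frac i\varepsilon H(\varepsilon D)v=\frac1\delta\mathcal Gv,\qquad\mathcal G=ge^{i\theta}B_++\bar ge^{-i\theta}B_-.\tag{4.2}$$
Call $\mathsf d:\mathbb R^d\to\mathbb R_+$ *admissible* if it is $(2/\delta)$-Lipschitz, and if $\mathsf d(\xi+k)-\mathsf d(\xi)$ is bounded in modulus by $|k|$ and vanishes for $|\xi|\le M_0$.

**Lemma 4.1.** *Let $0\le M<s_a-1-d/2$ and let $\mathsf d$ be admissible. Put $\mathsf m=(1+\mathsf d)^M$ and $\|v\|_{\mathsf m}=|\mathsf m(\varepsilon D)v|_{L^2}$. On $[0,T_a]$, the propagator of (4.2) is bounded for $\|\cdot\|_{\mathsf m}$, uniformly in $\mathsf d$ and in small $\varepsilon$.*

*Proof.* We have $\mathsf m(\cdot+k)\asymp\mathsf m$, and $\mathsf m(\xi+\varepsilon\zeta)\le(1+2\delta|\zeta|)^M\mathsf m(\xi)$. Hence multiplication by $e^{\pm i\theta}$, by $g$, $\partial_tg$, $\nabla g$ and by their conjugates is uniformly bounded for $\|\cdot\|_{\mathsf m}$. The symbol $\mathcal S=\mathsf m^2S$ satisfies
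$$|\mathcal S(\xi+\varepsilon\zeta)-\mathcal S(\xi)|\le C\delta\langle\zeta\rangle^{M+1}\mathsf m(\xi)\,\mathsf m(\xi+\varepsilon\zeta).\tag{4.3}$$

Let $Q_a$ and $Q_b$ be the bounded matrices provided by Assumption 2.5(a) and (b). Put
$$\mathcal Q=\mathsf m^2Q_b+\big(\mathsf m(\cdot+k)^2-\mathsf m^2\big)S(\cdot+k)Q_a.$$
The last term vanishes for $|\xi|\le M_0$. Since $S$ commutes with $H$,
$$|\mathcal Q|\le C\mathsf m^2,\qquad\mathcal D\mathcal Q=\mathcal S(\cdot+k)B_++B_-^*\mathcal S.$$
With $\mathcal P=ge^{i\theta}\mathcal Q(\varepsilon D)$, define
$$\mathcal E_0=(\mathcal S(\varepsilon D)v,v),\qquad\mathcal E_1=2\delta\,\mathrm{Re}(\mathcal Pv,v),\qquad\mathcal I=\frac2\delta\mathrm{Re}\big(ge^{i\theta}(\mathcal D\mathcal Q)(\varepsilon D)v,v\big).$$
Differentiating along (4.2), we find
$$\mathcal E_0'=\mathcal I+\frac2\delta\mathrm{Re}\big(e^{i\theta}[\mathcal S(\varepsilon D+k),g]B_+v,v\big),$$
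$$\mathcal E_1'=\mathcal I+2\delta\,\mathrm{Re}\big(e^{i\theta}(\partial_tg+A(\nabla g))\mathcal Q(\varepsilon D)v,v\big)+2\,\mathrm{Re}(\mathcal P\mathcal Gv,v)+2\,\mathrm{Re}(\mathcal Pv,\mathcal Gv).$$
For mild solutions, these identities are justified by truncating the datum and the source in frequency.

Every term other than $\mathcal I$ is $O(\|v\|_{\mathsf m}^2)$. For the commutator, this follows from (4.3), Young's inequality and $\langle\zeta\rangle^{M+1}\hat g\in L^1$. For small $\varepsilon$ we have $\mathcal E_0-\mathcal E_1\asymp\|v\|_{\mathsf m}^2$, and Gronwall's lemma applied to this difference concludes the proof. ∎

*Boundedness on $X$.* Let $M_1=M_0+|k|$, and let $\pi(\xi)$ be the difference between $\xi$ and its projection onto the closed ball of radius $M_1$. This map is $1$-Lipschitz, vanishes on that ball, and satisfies $|\pi(\xi)-\xi|\le M_1$. For $n\in\mathbb Z^d$, the function
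$$\mathsf d_n(\xi)=\delta^{-1}\operatorname{dist}(\xi-\delta n,\mathbb Zk)+|\pi(\xi)-\pi(\delta n)|$$
is admissible. It vanishes at $\delta n$ and varies by $O(1)$ on each cube $\varepsilon I_{n'}$.

If $\mathsf d_n(\xi)\le r$, then $|\xi-\delta n-pk|\le\delta r$ for some $p$ with $|pk|\le2r+2M_1$. So at most $C(1+r)^{d+1}$ indices $n'$ satisfy $\mathsf d_n(\delta n')\le r$. Choose $M$ with $(d+1)/2<M<s_a-1-d/2$. Then $\sum_{n'}(1+\mathsf d_n(\delta n'))^{-2M}\le C$.

If the datum of (4.2) at time $t'$ has Fourier support in $I_n$, the Cauchy–Schwarz inequality and Lemma 4.1 give
$$\sum_{n'}|\hat v(t)|_{L^2(I_{n'})}\le C\|v(t)\|_{\mathsf m}\le C\|v(t')\|_{\mathsf m}\le C|\hat v(t')|_{L^2(I_n)}.$$
Summing over $n$ shows that the propagator is uniformly bounded on $X$.

*Conclusion.* We have $\|f\|_W\le\|f\|_X$. Also $\|fv\|_X\le2^d\|f\|_W\|v\|_X$, because a translated cube meets at most $2^d$ cubes. Duhamel's formula for $v=u-u_a$ therefore yields
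$$\|v(t)\|_X\le C\mathcal N+C\int_0^t\big(1+\delta^{-1}\|v\|_X\big)\|v\|_X\,dt'.$$
As long as $\|v\|_X\le\delta$, Gronwall's lemma gives $\|v\|_X\le C'\mathcal N\le C'c_0\delta$. For small $c_0$ this closes the bootstrap on $[0,T_a]$.

For the Sobolev bound, apply Lemma 4.1 with $\mathsf d=|\pi|$ and $M=s$. The Moser estimate $\|B(v,v)\|_{\varepsilon,s}\le C|v|_{L^\infty}\|v\|_{\varepsilon,s}$ and the bound $|v|_{L^\infty}\le\delta$ then allow another application of Gronwall's lemma. ∎

**Remark 4.2.** We check Assumption 2.5 under the conditions used in the stability proof of [LT, §3.2]. These are that the spectral decomposition is smooth, that all links are isolated, and that for each non-transparent pair $(i,j)$:

- $\psi_{ij}$ stays away from zero at infinity;
- near $\mathcal R_{ij}=\{\psi_{ij}=0\}$, the coefficients $b^\pm$ have rank one and $\Gamma=\operatorname{tr}b^+b^-<0$.

Condition (a) is then clear. For (b), near $\mathcal R_{ij}$ let $E'=b^+b^-/\Gamma$ and $E''=b^-b^+/\Gamma$, so that $E'b^+=b^+$ and $E''b^-=b^-$. Set
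$$S_i(\xi+k)=(b^-)^*b^-+\big(P_i(\xi+k)-E'\big)^*\big(P_i(\xi+k)-E'\big),$$
$$S_j(\xi)=|\Gamma|\,(E'')^*E''+\big(P_j(\xi)-E''\big)^*\big(P_j(\xi)-E''\big).$$
These matrices are positive definite on the respective eigenspaces, and
$$S_ib^++(b^-)^*S_j=(\Gamma+|\Gamma|)(b^-)^*E''=0.$$
By isolation, the compact sets $\{j\}\times\mathcal R_{ij}$ and $\{i\}\times(\mathcal R_{ij}+k)$ are pairwise disjoint. We can therefore use cut-offs to interpolate each $S_j$ with $P_j$ away from these sets. Then $S=\sum_jS_j$ satisfies (b).

## 5. Examples

### 5.1. Overlapping resonances: failure of the trace criterion

For $x\in\mathbb R$ and $u_0,\dots,u_3\in\mathbb C$, consider
$$\Big(\partial_t+c_j\partial_x+\frac{i(j+1)}\varepsilon\Big)u_j=\frac{f_j}{\sqrt\varepsilon},\qquad(f_0,f_1,f_2,f_3)=(-\bar u_1u_2,\ \bar u_0u_2,\ u_0u_1-\bar u_0u_3,\ u_0u_2),$$
with $c_0=c_2=0$, $c_3=1$ and $c_1=\pm1$. This is a real system of the form (1.1). It has the exact solution $u_a=(a(x)e^{-it/\varepsilon},0,0,0)$, with phase $(\omega,k)=(1,0)$.

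For both signs of $c_1$, the links are $(2,1,0)$, $(3,2,0)$ and their conjugates, with the same interaction coefficients. Their traces are $\Gamma_{21}=1$ and $\Gamma_{32}=-1$, so $\mathbf\Gamma=1$. Condition (2.5) holds, but the links overlap.

In the coordinates $(u_j,\bar u_j)$, equation (2.1) splits into trivial equations and triples of the form
$$(\lambda+id_1)w_1=w_2,\qquad(\lambda+id_2)w_2=w_1-w_3,\qquad(\lambda+id_3)w_3=w_2.$$
Here $d_j=\lim(c_j\xi_n-\sigma_n')/h_n$ for a common translate $\sigma_n'$ of $\sigma_n$. When $d_j$ is infinite, the $j$-th equation is replaced by $w_j=0$. For $\mathrm{Re}\,\lambda>0$, a nonzero solution exists exactly when $d_2$ is finite and
$$\lambda+id_2=\frac1{\lambda+id_1}-\frac1{\lambda+id_3}.$$

- If $c_1=1$, then $d_1=d_3$ and there is no such $\lambda$. So $\gamma=0$, although $\mathbf\Gamma>0$.
- If $c_1=-1$, take $\xi_n=h_n$ and $\sigma_n'=0$, so that $(d_1,d_2,d_3)=(-1,0,1)$. With $\lambda=i\mu$ the equation becomes $\mu^3-\mu+2=0$, which has a pair of non-real roots. So $\gamma>0$.

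By Theorem 2.3, the first system has no instability on the scale $\sqrt\varepsilon|\ln\varepsilon|$, while the second is Lyapunov unstable. Thus the interaction coefficients at the resonances do not determine stability in general, and the detunings $\Delta_p$ in Definition 2.2 are necessary. The cancellation at $d_1=d_3$ is the Stokes/anti-Stokes gain suppression known in nonlinear optics [SB].

### 5.2. Coupled Klein–Gordon systems with equal masses

The system of [LT, §5.2], treated there for $d=1$ and revisited in [P], is
$$\partial_tu_1=\nabla u_2,\qquad\partial_tu_2=\nabla\cdot u_1-\frac{\omega_0}\varepsilon u_3+\frac{u_3v_3+v_3^2/2}{\sqrt\varepsilon},\qquad\partial_tu_3=\frac{\omega_0}\varepsilon u_2,$$
$$\partial_tv_1=\theta_0\nabla v_2,\qquad\partial_tv_2=\theta_0\nabla\cdot v_1-\frac{\omega_0}\varepsilon v_3+\frac{v_2v_3-u_2^2/2}{\sqrt\varepsilon},\qquad\partial_tv_3=\frac{\omega_0}\varepsilon v_2,$$
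with $0<\theta_0<1$ and $\omega_0>0$. Let
$$\lambda_1(\xi)=(\omega_0^2+|\xi|^2)^{1/2},\qquad\lambda_2(\xi)=\lambda_1(\theta_0\xi).$$
The eigenvalues are $0,\pm\lambda_1$ in the $u$-block and $0,\pm\lambda_2$ in the $v$-block. Null modes have zero second component.

The WKB solutions of [LT] have $k\ne0$, $\omega=\lambda_1(k)$ and $\vec e=(-k/\omega,1,i\omega_0/\omega;0)$. The only nonzero entries of $B_\pm(u,v)$ are $\pm i\omega_0v_3/\omega$ in position $u_2$ and $-u_2$ in position $v_2$.

The phase $\psi_{12}$ equals $-\omega_0$ at the origin and tends to $+\infty$ at infinity. So it vanishes at some $\xi=-rk$ with $r>0$, where
$$\Gamma_{12}=\frac{\omega_0^2}{4\omega\lambda_2(\xi)}>0.$$
At this point,
$$|\lambda_2(\xi)-\omega|<\lambda_1(\xi-k),\qquad\lambda_1(\xi+k)+\omega>\lambda_2(\xi+2k).$$
In the notation of §4.1(i), these inequalities give $\Pi_{-1}B_-w_0=0$ and $\Pi_2B_+w_1=0$. The other two identities used there follow from the block structure. Hence $\gamma\ge\Gamma_{12}^{1/2}>0$. Condition (2.5) also holds, since $|\psi_{ij}|\to\infty$ for every pair with a nonzero coefficient.

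Theorem 2.3(ii) therefore applies with $m=1$. These WKB solutions are Lyapunov unstable in every space dimension.
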